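\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}

\newtheorem*{thm}{Theorem}
\newtheorem*{mainlem}{Main Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{examp}{Example}

\begin{document}

\begin{center}
\textbf{\Large A short proof of the cohomological rigidity\\[1mm]
of Hantzsche-Wendt manifolds}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{12.2cm}{\footnotesize \textbf{Abstract:}
A Hantzsche-Wendt manifold is a closed orientable flat $n$-manifold whose
holonomy group is $(\Z_2)^{n-1}$. Popko and Szczepa\'nski proved that such a
manifold is determined, within this class, by its graded cohomology ring over
$\F_2$. We give a short, self-contained proof. The inductions and the case
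analysis at the centre of the original argument are replaced by one parity
lemma, applied to one connected component of a graph.}
\end{center}

\noindent\textbf{MSC2020:} 20H15, 53C29, 57S17\\[2mm]
\textbf{Keywords:} Hantzsche-Wendt manifold, flat manifold, cohomological rigidity

\section{Introduction}

A closed connected flat Riemannian manifold $M$ of dimension $n$ is a quotient
$\R^n/\Gamma$, where $\Gamma=\pi_1(M)$ is a torsion free discrete group of
isometries, acting freely. By Bieberbach's first theorem (see \cite{Ch}) the
translations in $\Gamma$ form a lattice $\Lambda\cong\Z^n$ of finite index.
Taking linear parts gives an extension
\begin{equation}\label{ses}
0\to\Lambda\to\Gamma\stackrel{p}{\to}G\to 1,
\end{equation}
in which $G\subset\operatorname{O}(n)$ is the holonomy group. One calls $M$ a
\emph{Hantzsche-Wendt manifold}, or \emph{HW-manifold}, if
$G\subset\operatorname{SO}(n)$ and $G\cong(\Z_2)^{n-1}$. All cohomology below
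has coefficients in $\F_2$.

\begin{defin}[cf.\ \cite{KM}]
A class of manifolds is \emph{cohomologically rigid} if two of its members are
homeomorphic exactly when their graded cohomology rings are isomorphic.
\end{defin}

We give a new proof of the following result of Popko and Szczepa\'nski
\cite{PS}, which solved \cite[Problem 4.3]{CMR}.

\begin{thm}
HW-manifolds with isomorphic graded cohomology rings are affinely
diffeomorphic. In particular, the class of HW-manifolds is cohomologically
rigid.
\end{thm}

The proof in \cite{PS} is the only earlier one known to us, and we keep its
framework, which was later used in \cite{LPPS} and \cite{LPS}. The manifold is
encoded by $n$ quadratic polynomials $T_1,\dots,T_n$, each a product of two
linear forms. The cohomology ring gives only their linear span. The difficulty
is therefore to decide when a sum $\sum_{i\in S}T_i$ is again a product of
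linear forms. In \cite{PS} this is done separately for three types of
factorization (Propositions 6--8 there). Two of the types rest on inductive
proofs, with many subcases and rank computations, that certain symmetric
blocks of odd or even size cannot occur (Lemmas 5 and 6 there).

We treat all factorizations at once, with no induction and no rank
computation for blocks. The new ingredient is Lemma \ref{separate}. Applied to
a suitable component of a graph on $S$, it shows that the summands of a
factorizable sum have a common factor (Proposition \ref{common}).

The other ideas are known, although we prove everything that we use about
HW-manifolds. The diagonal form in Proposition \ref{torus} is due to Rossetti
and Szczepa\'nski \cite[Theorem 3.1]{RS}, and our argument follows their Lemma
3.3; see also \cite{MR}. Proposition \ref{trans} is contained in \cite{CMR},
\cite{P} and \cite{PS}. From \cite{PS} we take the symmetric block and its two
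graphs, the comparison of entries along their edges, the statement of Lemma
\ref{onepair} with its dimension count, and the final use of orientability.

Section 2 reduces the Theorem to a statement about polynomials, the
\textbf{Main Lemma}. Section 3 contains three lemmas on the matrix attached to
these polynomials. The \textbf{Main Lemma} is proved in Section 4.

\section{Proof of the Main Theorem}

Write $[n]=\{1,\dots,n\}$. Let $G$ be an $\F_2$-vector space of dimension
$n-1$, with dual $G^*$. Its cohomology ring is the polynomial algebra
$\operatorname{Sym}(G^*)$. A homogeneous quadratic polynomial is determined by
its values on the vectors of a basis and their pairwise sums, so we may regard
it as a function on $G$. By unique factorization, a nonzero product $\ell m$
of linear forms determines its two factors up to order. Hence
$$s(\ell m):=\ell+m\in G^*$$
is well defined.

\begin{defin}\label{system}
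Let $n\geq3$ be odd. An \emph{HW-system} on $G$ is a family $T_1,\dots,T_n$ of
nonzero products of two linear forms such that, with $s_i=s(T_i)$,
\begin{itemize}
\item[(H1)] $(s_1,\dots,s_n)$ maps $G$ isomorphically onto
$\{x\in\F_2^n\mid\sum x_i=0\}$;
\item[(H2)] $T_1,\dots,T_n$ have no common zero in $G\setminus\{0\}$.
\end{itemize}
\end{defin}

Write $T_i=a_i(a_i+s_i)$, where $a_i$ is either factor. Then
\begin{equation}\label{value}
T_i(g)=1\iff s_i(g)=0\ \text{ and }\ a_i(g)=1.
\end{equation}
As $n$ is odd, (H1) provides vectors $e_1,\dots,e_n\in G$ with $s_j(e_j)=0$
and $s_i(e_j)=1$ for $i\neq j$. By (\ref{value}) we have $T_i(e_j)=0$ for
$i\neq j$, so (H2) gives
\begin{equation}\label{dual}
T_i(e_j)=\delta_{ij}.
\end{equation}
Thus the $T_i$ are linearly independent. The same argument shows that
polynomials $a_i(a_i+s_i)$ satisfying (H1) and (H2) are automatically nonzero.

\begin{prop}\label{torus}
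Let $M=\R^n/\Gamma$ be an HW-manifold with $n>1$. Then $n$ is odd. In suitable
affine coordinates $\Lambda=\Z^n$, and $M$ is the quotient of
$\T^n=\R^n/\Z^n$ by the action
\begin{equation}\label{action}
(g\cdot t)_i=(-1)^{s_i(g)}t_i+\tfrac12a_i(g)\qquad(g\in G,\ i\in[n]),
\end{equation}
where $s_i,a_i\in G^*$. The polynomials $T_i=a_i(a_i+s_i)$ form an HW-system.
\end{prop}

\begin{proof}
The commuting involutions in $G\subset\operatorname{SO}(n)$ can be
diagonalized simultaneously. Having order $2^{n-1}$, the group $G$ then
consists of all diagonal sign matrices of determinant $1$. An isometry with
linear part $-I$ has a fixed point, so $n$ is odd. If $(-1)^{s_i(g)}$ denotes
the $i$-th diagonal entry of $g$, then (H1) holds.

Let $L_i$ be the $i$-th axis and $\Lambda_i$ the projection of $\Lambda$ to
$L_i$. Choose $\beta\in\Gamma$ whose linear part $B$ is $1$ on $L_i$ and $-1$
on the other axes. Since $(I+B)\Lambda\subset\Lambda$, we have
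$$2\Lambda_i\subset\Lambda\cap L_i\subset\Lambda_i.$$
In particular $\Lambda_i$ is discrete, hence infinite cyclic. The element
$\beta^2$ is the translation by $2c$, where $c$ is the $L_i$-component of
$\beta(0)$. If $c$ were in $\Lambda_i$, then composing $\beta$ with a
translation from $\Lambda$ would give an element of order two. So
$2c\in(\Lambda\cap L_i)\setminus2\Lambda_i$, which forces
$\Lambda\cap L_i=\Lambda_i$. Therefore $\Lambda=\bigoplus\Lambda_i$, and we
rescale the axes to make $\Lambda=\Z^n$.

For each $i$ choose $\gamma\in\Gamma$ reversing the $i$-th coordinate, and
shift this coordinate so that $\gamma$ acts on it by $t\mapsto-t$. If
$\delta\in\Gamma$ acts on it by $t\mapsto\pm t+d$, then one of the lattice
translations $\delta^2$, $(\delta\gamma)^2$ acts by $t\mapsto t+2d$. Hence
$2d\in\Z$. This gives (\ref{action}), and $a_i$ is linear because
$-\frac12=\frac12$ in $\R/\Z$.

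By (\ref{value}), $g$ has no fixed point on the $i$-th circle if and only if
$T_i(g)=1$. Since $G$ acts freely on $\T^n$, (H2) follows.
\end{proof}

\begin{prop}\label{trans}
The map $p^*:G^*=H^1(G)\to H^1(M)$ is an isomorphism. Under this
identification, the kernel of the cup product
$\operatorname{Sym}^2H^1(M)\to H^2(M)$ is the span of $T_1,\dots,T_n$.
\end{prop}

\begin{proof}
We have $H^*(M)=H^*(\Gamma)$, and $G$ acts trivially on $H^1(\Z^n)$. The
five-term exact sequence of (\ref{ses}) (see \cite[Chapter 7]{E}) is
$$0\to H^1(G)\stackrel{p^*}{\to}H^1(\Gamma)\to H^1(\Z^n)
\stackrel{d_2}{\to}H^2(G)\stackrel{p^*}{\to}H^2(\Gamma).$$
The coordinates modulo $2$ form a basis $\tau_1,\dots,\tau_n$ of $H^1(\Z^n)$,
and $d_2(\tau_i)$ is the class of the central extension $\Gamma/\ker\tau_i$ of
$G$ by $\F_2$. Its value at $g\neq0$ is $1$ exactly when the extension is
nontrivial over $\langle g\rangle$. So this value is $\tau_i(\gamma^2)$, where
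$\gamma\in\Gamma$ is a lift of $g$. By (\ref{action}), the $i$-th coordinate
of $\gamma^2$ is $0$ if $s_i(g)=1$, and is congruent to $a_i(g)$ modulo $2$ if
$s_i(g)=0$. Thus $d_2(\tau_i)=T_i$. By (\ref{dual}) the map $d_2$ is
injective. Both assertions now follow from exactness, since $p^*$ is a ring
homomorphism.
\end{proof}

\begin{mainlem}
Two HW-systems on $G$ with the same linear span are equal up to order.
\end{mainlem}

\begin{proof}[Proof of the Theorem]
Let $M$ and $M'$ be HW-manifolds with isomorphic graded cohomology rings. They
have the same dimension $n$, namely the top degree of the ring. If $n=1$, both
are circles. Otherwise apply Proposition \ref{torus} to both, marking the data
of $M'$ by primes. By Proposition \ref{trans}, the isomorphism in degree one
identifies $G'$ with $G$ in such a way that the two HW-systems have the same
span. By the \textbf{Main Lemma}, after permuting coordinates we have
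$T_i'=T_i$ for all $i$. Hence $s_i'=s_i$ and $a_i'\in\{a_i,a_i+s_i\}$.

The change of coordinate $t_i\mapsto t_i+\frac14$ replaces $a_i$ by $a_i+s_i$
in (\ref{action}). So the two actions of $G$ on $\T^n$ are conjugate by a
translation, which descends to an affine diffeomorphism $M\to M'$. Conversely,
homeomorphic manifolds have isomorphic cohomology rings.
\end{proof}

\section{Properties of Hantzsche-Wendt matrices}

Fix an HW-system $T_i=a_i(a_i+s_i)$, $i\in[n]$.

\begin{defin}
Its \emph{matrix} is the $n\times n$ matrix over $\F_2$ with entries
$A_{ij}=a_i(e_j)$. For distinct $i,j,k$ we say that $i$ \emph{separates} $j$
and $k$ if $A_{ij}\neq A_{ik}$.
\end{defin}

This is a transposed binary form of the HW-matrix of \cite{PS}. By
(\ref{dual}) we have $A_{ii}=1$. Replacing $a_i$ by the other factor $a_i+s_i$
adds $1$ to every off-diagonal entry of row $i$. As in \cite{PS}, we call this
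operation \emph{conjugation}.

For $U\subset[n]$ put $e_U=\sum_{j\in U}e_j$. Then
$s_i(e_U)=|U\setminus\{i\}|$ modulo $2$. It follows that $e_U=0$ exactly when
$U=\emptyset$ or $U=[n]$, so the $e_j$ span $G$. Formula (\ref{value}) becomes
\begin{equation}\label{sets}
T_i(e_U)=1\iff|U\setminus\{i\}|\text{ is even and }\sum_{j\in U}A_{ij}=1.
\end{equation}
By (H2), for every nonempty proper subset $U$ of $[n]$ this holds for some $i$.

\begin{lem}\label{triple}
Let $i,j,k$ be distinct and $v=e_i+e_j+e_k$.
\begin{itemize}
\item[\rm(a)] $T_i(v)=1+A_{ij}+A_{ik}$, and $T_r(v)=0$ for $r\notin\{i,j,k\}$.
\item[\rm(b)] Let $n>3$. If $i$ separates $j$ and $k$, and $j$ separates $i$
and $k$, then $A_{ki}=A_{kj}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is (\ref{sets}) for $U=\{i,j,k\}$. In (b) we have $v\neq0$, and (a)
gives $T_r(v)=0$ for all $r\neq k$. Hence $1=T_k(v)=1+A_{ki}+A_{kj}$.
\end{proof}

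The next lemma is the key to the proof.

\begin{lem}\label{separate}
Let $C$ be a proper subset of $[n]$ with $|C|\geq2$. Then some $r\notin C$
separates two elements of $C$.
\end{lem}

\begin{proof}
Suppose that every row $r\notin C$ is constant on $C$. If $U\subset C$ has
even size, then (\ref{sets}) gives $T_r(e_U)=0$ both for $r\in U$ (the first
condition fails) and for $r\notin C$ (the second fails). If $|C|$ is even, the
choice $U=C$ contradicts (H2).

If $|C|$ is odd, take $i$ with $T_i(e_C)=1$. By (\ref{sets}) we have $i\in C$
and $\sum_{j\in C}A_{ij}=1$. The set $U=C\setminus\{i\}$ is nonempty and has
even size, and $\sum_{j\in U}A_{ij}=0$ because $A_{ii}=1$. So $T_i(e_U)=0$ as
well, and again (H2) is contradicted.
\end{proof}

\begin{lem}\label{onepair}
Let $n>3$. There is at most one pair $\{i,j\}$, $i\neq j$, for which $T_i$ and
$T_j$ have a common linear factor.
\end{lem}

\begin{proof}
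Suppose that two different pairs have common factors $f$ and $h$,
respectively. If the pairs are disjoint, or if $f=h$, then there is a set of
at most $n-2$ linear forms containing a factor of every $T_r$. As
$\dim G=n-1$, these forms vanish on a common nonzero vector, contrary to (H2).

Otherwise the pairs are $\{i,j\}$ and $\{j,k\}$, with $f\mid T_i$, $T_j=fh$
and $h\mid T_k$. From $T_r(e_r)=1$ we get $f(e_i)=f(e_j)=h(e_j)=h(e_k)=1$.
From $T_j(e_i)=T_j(e_k)=0$ we then get $h(e_i)=f(e_k)=0$. So $f$ and $h$, and
with them $T_i,T_j,T_k$, vanish at $e_i+e_j+e_k\neq0$. The remaining $T_r$
vanish there by Lemma \ref{triple}(a), contrary to (H2).
\end{proof}

\section{Proof of the Main Lemma}

\begin{prop}\label{common}
Let $n>3$ and $\emptyset\neq S\subset[n]$. If $q=\sum_{i\in S}T_i$ is a product
$\ell m$ of two linear forms, then the $T_i$ with $i\in S$ have a common
linear factor.
\end{prop}

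\begin{proof}
By (\ref{dual}) we have $\ell(e_i)=m(e_i)=1$ for $i\in S$, and $q(e_k)=0$ for
$k\notin S$. Since $\ell(e_{[n]})=0$ and $n$ is odd, $S\neq[n]$. Fix
$z\notin S$ and conjugate rows so that $A_{iz}=0$ for all $i\in S$.

\medskip
\noindent\emph{Step 1. The rows indexed by $S$.} We evaluate $q$ on two kinds
of triples, using Lemma \ref{triple}(a). For $i\in S$ and
$k\notin S\cup\{z\}$,
$$1+A_{ik}=q(e_i+e_k+e_z)=\bigl(1+\ell(e_k+e_z)\bigr)\bigl(1+m(e_k+e_z)\bigr),$$
and the right side does not depend on $i$. For distinct $i,j\in S$, both
$\ell$ and $m$ vanish on $e_i+e_j$, so
$$A_{ij}+A_{ji}=q(e_i+e_j+e_z)=q(e_z)=0.$$
Hence there are constants $\varepsilon_k\in\F_2$ such that
\begin{equation}\label{block}
A_{ik}=\varepsilon_k,\qquad A_{ij}=A_{ji}\qquad(i,j\in S,\ k\notin S).
\end{equation}
From now on we use only (\ref{block}).

\medskip
\noindent\emph{Step 2. Two graphs.} For $c\in\F_2$ let $X_c$ be the graph on
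$S$ in which distinct $i,j$ are adjacent when $A_{ij}=c$. The graphs $X_0$ and
$X_1$ are complementary, so at least one of them is connected. Conjugating all
rows indexed by $S$ interchanges the two graphs and preserves (\ref{block}),
with $\varepsilon_k+1$ in place of $\varepsilon_k$. We may therefore assume
that $X_1$ is connected. Let $C$ be any connected component of $X_0$. Then any
two elements of $C$ are joined by a path in $X_0$ and also by a path in $X_1$.

\medskip
\noindent\emph{Step 3. Every row $k\notin C$ is constant on $C$.} If
$k\in S\setminus C$, then $A_{kj}=1$ for all $j\in C$, because $C$ is a
component of $X_0$. Now let $k\notin S$, and let $i,j$ be adjacent in
$X_{1+\varepsilon_k}$. By (\ref{block}), $i$ separates $j$ and $k$, and $j$
separates $i$ and $k$. Lemma \ref{triple}(b) gives $A_{ki}=A_{kj}$. So row $k$
is constant along every path in $X_{1+\varepsilon_k}$, and by Step 2 it is
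constant on $C$.

\medskip
Since $C\subset S\neq[n]$, Lemma \ref{separate} now gives $|C|=1$. Thus $X_0$
has no edges, and $A_{ij}=1$ for all $i,j\in S$. Together with (\ref{block})
this says that the rows indexed by $S$ are equal. As the $e_j$ span $G$, the
factors $a_i$, $i\in S$, are equal.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
Let $T_1,\dots,T_n$ and $T_1',\dots,T_n'$ be HW-systems with the same span
$W$. By (\ref{dual}), each of them is a basis of $W$.

Let $n=3$. Since $s_i\neq0$, each member of an HW-system is a product of two
different nonzero linear forms. There are only three such products on a plane
over $\F_2$, so the systems agree up to order.

Let $n>3$, and suppose that some $T_r'$ is not among the $T_i$. Then
$T_r'=\sum_{i\in S}T_i$ with $|S|\geq2$. By Proposition \ref{common} and Lemma
\ref{onepair}, $S$ is the unique pair of indices whose polynomials have a
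common factor. We may assume that $S=\{1,2\}$, $T_1=fu$ and $T_2=fw$. By
uniqueness, the second system is contained in $\{T_1,\dots,T_n,T_1+T_2\}$.
It is a basis containing $T_1+T_2$, so after possibly interchanging the
indices $1$ and $2$ it consists of $T_1+T_2,T_2,\dots,T_n$. Since
$T_1+T_2=f(u+w)$, condition (H1) for the two systems gives
$$0=\sum_{i=1}^ns(T_i)+\sum_{i=1}^ns(T_i')=s(T_1)+s(T_1+T_2)=(f+u)+(f+u+w)=w.$$
This contradicts $T_2\neq0$.
\end{proof}

We close with an example from \cite{PS}, which shows that the pair allowed by
Lemma \ref{onepair} does occur.

\begin{examp}
On $\F_2^4$ put $f=x_1+x_2+x_3+x_4$. The polynomials
\begin{gather*}
T_1=fx_1,\qquad T_2=fx_2,\qquad T_3=(x_1+x_3+x_4)(x_2+x_3),\\
T_4=(x_1+x_2+x_4)(x_3+x_4),\qquad T_5=(x_1+x_2+x_3)x_4
\end{gather*}
form an HW-system. Replacing $T_1$ by $T_1+T_2=f(x_1+x_2)$ gives another basis
of the same space consisting of products of linear forms. It satisfies (H2)
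but not (H1), since the values of $s$ on it add up to $x_2$.
\end{examp}

\end{document}
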